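\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\ff}{\mathcal F}
\newcommand{\ii}{\mathcal I}
\newcommand{\kk}{\mathcal K}
\newcommand{\pp}{\mathcal P}
\newcommand{\dd}{\mathcal D}
\newcommand{\xn}{X^{[n]}}
\newcommand{\xb}{{\underline x}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Complex-oriented cohomology of punctual Hilbert schemes]{Complex-oriented cohomology of punctual Hilbert schemes of almost-complex fourfolds}
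\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a compact almost-complex four-manifold. We prove that the complex cobordism ring of Voisin's Hilbert scheme $\xn$, and its ring in any other complex-oriented theory, is determined, together with all cohomology operations, by the cohomology system of $X$, its first Chern class and one bordism invariant $\kappa(X)$. For torsion-free cohomology, the oriented cohomology ring and $c_1(X)$ suffice. In general $\kappa(X)$ cannot be omitted, even for the integral cohomology ring of $X^{[2]}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For a smooth projective surface $X$, the work of Lehn \cite{Le} and of Li, Qin and Wang \cite{LQW} shows that the ring $H^*(\xn,\Q)$ is determined by $H^*(X,\Q)$ and $c_1(X)$. Explicit formulae including the terms in the canonical class were recently given by Li and Shi \cite{LS}. Ellingsrud, G\"ottsche and Lehn \cite{EGL} proved that the cobordism class of $X$ determines that of $\xn$. After Voisin \cite{Vo} had defined $\xn$ for almost-complex four-manifolds, Grivaux \cite{Gr2} extended the second result to all of them, and the first one to those which are symplectic. All these arguments use rational coefficients. Over the integers, Markman \cite{Ma} and Totaro \cite{To} obtained generators and torsion-freeness results for projective surfaces.

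In this article we remove the symplectic hypothesis from Grivaux's theorem, and we replace rational cohomology by an arbitrary complex-oriented theory, torsion included.

A \emph{fourfold} is a closed connected almost-complex manifold of real dimension four. Fix a subring $\Lambda$ of $\Q$; the main case is $\Lambda=\Z$. A \emph{$\Lambda$-theory} is a cohomology theory represented by a module spectrum, up to homotopy, over the localization $MU_\Lambda$ of $MU$. For $\Lambda=\Z$ this includes ordinary cohomology with any coefficients, complex $K$-theory, complex cobordism and the Morava theories. An \emph{operation} is any natural map $E_1^{i_1}\times\dots\times E_k^{i_k}\to E^i$ between such theories on finite complexes. Products, Steenrod operations, Adams operations and Landweber--Novikov operations are examples.

Following Whitehead \cite{Wh}, the \emph{cohomology system} of $X$ consists of the rings $H^*(X,\Lambda/m)$, $m\ge0$, with the coefficient homomorphisms, the Bocksteins and the Pontryagin squares. We also put
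\[
\kappa(X)=\bigl[X\to K(H_1(X,\Lambda),1)\bigr]\in MU_4\bigl(K(H_1(X,\Lambda),1)\bigr).
\]
An isomorphism of cohomology systems induces an isomorphism on $H_1(\,\cdot\,,\Lambda)$, so it makes sense to ask that it preserve $\kappa$.

\begin{theorem}\label{main}
For two fourfolds $X$ and $X'$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is an isomorphism of cohomology systems preserving the orientation, the first Chern class and $\kappa$.
\item[(ii)] For every $n\ge1$ there are isomorphisms $E^*(\xn)\simeq E^*(X'^{[n]})$, one for each $\Lambda$-theory $E$, which commute with all operations and with integration over the fundamental class.
\end{enumerate}
In particular, \emph{(i)} gives isomorphisms of rings for all multiplicative $\Lambda$-theories.
\end{theorem}

\begin{corollary}\label{cor}
The condition on $\kappa$ is superfluous if $\wedge^2H_1(X,\Lambda)$ has no $2$-torsion. If $H^*(X,\Lambda)$ is torsion-free, \emph{(ii)} holds as soon as there is an isomorphism of graded rings $H^*(X,\Lambda)\simeq H^*(X',\Lambda)$ preserving the orientation and $c_1$.
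\end{corollary}

For $\Lambda=\Q$, this is the invariance statement of \cite[Theorem 1.1]{Gr2} without the symplectic hypothesis. One might hope that cohomological data and $c_1$ always suffice over $\Z$ as well. This is false.

\begin{theorem}\label{example}
There are fourfolds $X_0$ and $X_1$ with trivial complex tangent bundles and isomorphic oriented integral cohomology systems, such that the graded rings $H^*(X_0^{[2]},\Z)$ and $H^*(X_1^{[2]},\Z)$ are not isomorphic.
\end{theorem}

Theorem \ref{main} comes from a universal presentation of $E^*(\xn)$. For a finite complex $Y$, let $\kk(Y)=\Omega^\infty(KU\wedge Y_+)$. We attach to each map $g\colon X\to Y$ a map $g^{[n]}\colon\xn\to\kk(Y)$ which records the tautological bundles. Call a map \emph{split} if it induces a surjection in every $\Lambda$-theory.

\begin{theorem}\label{universal}
\emph{(i)} The class $g^{[n]}_*[\xn]\in MU_{4n}(\kk(Y))$ depends only on $g_*[X]\in MU_4(Y)$.

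\emph{(ii)} If $g$ is split, for instance if $g=\id_X$, then $g^{[n]}$ is split, and for every $\Lambda$-theory
\[
E^*(\xn)=E^*(\kk(Y))\big/\bigl\{x\ :\ x\cap g^{[n]}_*[\xn]=0\bigr\}.
\]
\end{theorem}

When $Y$ is a point, (i) gives the cobordism theorem of \cite{EGL} and \cite{Gr2}. Their induction on Chern numbers does not see torsion. We instead realize the two Hilbert schemes as zero loci of homotopic sections of a bundle over a Hilbert scheme of a six-manifold. For (ii) we follow the diagonal method of Ellingsrud--Str{\o}mme \cite{ES}, Markman and Totaro. For projective surfaces, Gholampour and Thomas \cite{GT} proved that the diagonal of $\xn$ is a Chern class of the Ext class of Carlsson and Okounkov \cite{CO}. Section \ref{sdiag} establishes an almost-complex version of this in cobordism.

We do not obtain closed formulae for the structure constants, and we leave open the case of theories without a complex orientation.

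\section{The almost-complex Hilbert scheme}
\subsection{Definition and local structure}
We use a concrete form of the construction of \cite{Vo} and \cite{Gr1}. Let $N$ be an almost-complex manifold of real dimension $2d$, possibly non-compact, with a Riemannian metric. We need $d=2$ and $d=3$. A map on an open subset of $S^nN$ is \emph{smooth} if its lift to $N^n$ is smooth. Fix an \emph{exponential}: a smooth family of open embeddings $\exp_p$ of neighbourhoods of $0\in T_pN$ into $N$, with $\exp_p(0)=p$ and $d_0\exp_p=\id$.

\begin{definition}
A \emph{centering} is a smooth map $r(\xb,y)\in N$, defined near $\{y\in\xb\}$ in $S^nN\times N$, which is locally constant in $y$ and lies in the ball of centre $y$ and radius $\varepsilon(y)$. Here $\varepsilon>0$ is continuous, and so small that these balls are convex and that $y$ lies in the image of $\exp_p$ for every $p$ in its ball.
\end{definition}

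Near a given $\xb_0$ we can take $r=p$ around each point $p$ of $\xb_0$. Two centerings can be interpolated along geodesics, with a weight depending smoothly on $\xb$. Hence centerings exist, they can be prescribed near a closed subset of $S^nN$, and any two are joined by a path.

Let $U_\xb$ be the germ of $N$ along the support of $\xb$. Near $y$, we give it the complex affine structure transported from $T_rN$ by $\exp_r$, where $r=r(\xb,y)$. We set
\[
N^{[n]}=\{(\xb,\zeta)\ :\ \zeta\text{ is a finite subscheme of }U_\xb\text{ with cycle }\xb\},
\]
with the topology induced by the relative Hilbert scheme of the family $(U_\xb)$. For a fourfold and small $\varepsilon$, this is the topological Hilbert scheme of \cite[\S2.1]{Gr2}. The next lemma is essentially the one in \cite[\S2.1]{Gr1}.

\begin{lemma}\label{chart}
Let $\xb_0=\sum m_ap_a$. Let $\phi_\xb$ be holomorphic coordinates on $U_\xb$ near the points $p_a$, depending smoothly on $\xb$ near $\xb_0$. Assume that $x\mapsto(\phi_\xb(x_i))_i$ has invertible differential at a lift of $\xb_0$. This holds if $\phi_\xb(p_a)=0$ for all $\xb$ and $a$, which can always be arranged. Then $(\xb,\zeta)\mapsto\phi_\xb(\zeta)$ identifies $N^{[n]}\to S^nN$ near $\xb_0$ with the restriction of
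\[
\textstyle\prod_a(\C^d)^{[m_a]}\longrightarrow\prod_aS^{m_a}\C^d
\]
over an open set.
\end{lemma}
\begin{proof}
The normalization is obtained by a translation. Under it, the variation of $\phi_\xb$ does not contribute to the differential, which is $\bigoplus d\phi_{\xb_0}$. In general, $x\mapsto(\phi_\xb(x_i))_i$ is a $\prod\mathfrak S_{m_a}$-equivariant local diffeomorphism, so it induces a local homeomorphism of symmetric products. Thus the cycle of $\phi_\xb(\zeta)$ determines $\xb$ continuously, and $\phi_\xb^{-1}$ then recovers $\zeta$.
\end{proof}

So $N^{[n]}\to S^nN$ is proper, and $\xn$ is a closed connected topological manifold of dimension $4n$. The proof allows additional smooth parameters. It also applies to pairs of subschemes whose centerings depend on both cycles. For a fourfold, a path of choices therefore gives a proper topological submersion over an interval, and such a map is a trivial fibre bundle \cite[Essay II, \S1]{KS}.

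Suppose that $d=3$ and that a complex splitting $TN=\xi\oplus\C$ is given. Then $U_\xb$ is locally an open subset of $\xi_r\times\C$. Call $\zeta$ \emph{horizontal} if each of its components projects isomorphically onto a subscheme of $\xi_r$. This defines an open set $N^{[n]}_{\rm hor}$. A horizontal scheme is locally the graph of a function on a subscheme of $\C^2$. Hence the local models are smooth, and $N^{[n]}_{\rm hor}$ is a topological manifold of dimension $6n$.

\subsection{The fundamental class}\label{sfund}
Let $B$ be $\xn$ or $N^{[n]}_{\rm hor}$. Let $\mathcal T$ be the complex vector bundle on $B$ with fibres $T_\zeta U_\xb^{[n]}$. We identify it with the tangent microbundle of $B$.

A \emph{transport} is a smooth family of holomorphic maps $\Psi_{\xb,\xb'}\colon U_{\xb'}\to U_\xb$, defined near the support of $\xb$ for $\xb'$ near $\xb$, with two properties. First, $\Psi_{\xb,\xb}=\id$. Second, the differential at $x'=x$ of $x'\mapsto(\Psi_{\xb,\xb'}(x'_i))_i$ is at distance less than $1$ from the identity of $T_xN^n$.

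For normalized coordinates, $\phi_\xb^{-1}\phi_{\xb'}$ is a transport near $\xb_0$. Convex combinations of transports, taken in the affine structure of $U_\xb$ with weights depending on $\xb$, are again transports. So global transports exist and any two are homotopic.

By a partition of unity, choose a continuous family of holomorphic germs $\ell_b\colon(U_\xb^{[n]},\zeta)\to(\mathcal T_b,0)$ tangent to the identity, for $b=(\xb,\zeta)\in B$. By Lemma \ref{chart} with parameters,
\[
(b,b')\longmapsto\ell_b\bigl(\Psi_{\xb,\xb'}(\zeta')\bigr)
\]
is a local homeomorphism over $B$ from a neighbourhood of the diagonal to $\mathcal T$. It takes the diagonal to the zero section. The pull-back of the complex Thom class is an $MU$-orientation of $B$, and by convexity it does not depend on $\Psi$ or $\ell$. We therefore have Poincar\'e duality in every $\Lambda$-theory \cite[Part III, \S10]{Ad}, and a class $[\xn]\in MU_{4n}(\xn)$.

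The construction applies along paths of centerings and exponentials, so $[\xn]$ is independent of these choices. For $n=1$ it is the usual class. By \cite[\S5.2]{Gr2}, $\mathcal T$ has the same class in $K$-theory as Voisin's tangent bundle.

\subsection{Tautological classes}
Let $(\zeta_s)_{s\in S}$ be a continuous family of subschemes as above, with $S$ compact. The algebras $H^0(\oo_{\zeta_s})$ form a vector bundle $\oo^{[n]}$. Its continuous sections form a commutative Banach algebra $\mathcal A$, whose spectrum is the support $\Sigma\subset S\times N$ of the family.

Novodvorskii's theorem states that the Gelfand transform of a commutative unital Banach algebra is an isomorphism on topological $K$-theory (see \cite{BH}). We can thus define $\alpha\mapsto\alpha^{[\zeta]}$ as the composite
\[
K(S\times N)\longrightarrow K(\Sigma)\simeq K_0(\mathcal A)\longrightarrow K(S),
\]
where the last map is restriction of scalars. It is natural in $S$ and $K(S)$-linear. If $F$ is a bundle which is fibrewise holomorphic near $\Sigma$, then $F^{[\zeta]}$ is the class of the bundle with fibres $H^0(F|_{\zeta_s})$. Indeed, the sections of the latter form a projective $\mathcal A$-module with Gelfand transform $F|_\Sigma$.

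\begin{lemma}\label{taut}
Let $g\colon N\to Y$ be a map to a finite complex, and let $S$ have the homotopy type of a finite complex. There is a homotopy class $g^{[n]}\colon S\to\kk(Y)$, natural in $S$, with the following property. For any finite complex $T$ and any $\alpha\in K(T\times Y)$, the class $(g^*\alpha)^{[\zeta]}\in K(T\times S)$ is pulled back from $T\times\kk(Y)$.
\end{lemma}
\begin{proof}
The maps $K(T\times Y)\to K(T\times S)$ are natural in $T$ and $K(T)$-linear. So they pass to reduced groups, commute with Bott periodicity and external products, and extend to finite spectra $T$. Let $DY_+$ be the Spanier--Whitehead dual of $Y_+$. Define $g^{[n]}$ as the image of the evaluation class $\mathrm{ev}\in K(DY_+\wedge Y_+)$ in $K(DY_+\wedge S_+)=[S,\kk(Y)]$.

Any $\alpha$ is the pull-back of $\alpha\wedge\mathrm{ev}$ along the coevaluation $T_+\to T_+\wedge Y_+\wedge DY_+$. Hence its image is the pull-back of $\alpha\wedge g^{[n]}$ along the same map. Replacing $g^{[n]}$ by the universal class gives the required class on $T\times\kk(Y)$.
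\end{proof}

\section{The class of the diagonal}\label{sdiag}
Put $M=\xn$. Let $\zeta$ and $\zeta'$ be the two families of subschemes over $M\times M$. Chern classes are taken in complex cobordism.

\begin{proposition}\label{diag}
There are classes $\alpha\in K(M\times X)$ and $G\in K(M)$, and a unit $v\in MU^0(M)$, such that
\[
c_{2n}\bigl(\pr_1^*G+\alpha^{[\zeta']}\bigr)=\Delta_!(v)\quad\text{in }MU^{4n}(M\times M).
\]
Here $\alpha$ is pulled back through the first factor $M$.
\end{proposition}
\begin{proof}
\emph{Step 1: a common complex structure.} Let $r$ be the centering defining $M$, and let $\tilde r$ be a centering for $2n$ points. For $(t,\xb,\xb')\in[0,1]\times S^nX\times S^nX$, interpolate near $\xb$ from $r(\xb,\cdot)$ to $\tilde r(\xb+\xb',\cdot)$. Do the same near $\xb'$, starting from $r(\xb',\cdot)$. We take the interpolation stationary for $t\le1/3$ and for $t\ge2/3$.

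The corresponding pairs $(\zeta,\zeta')$ form a trivial bundle $\pp\to[0,1]$ with $\pp_0=M\times M$. On $\pp_1$, both subschemes lie in the same complex surface. The two centerings also agree whenever $\xb=\xb'$. So $\dd=\{\zeta=\zeta'\}$ is defined for all $t$. It is a trivial bundle over $[0,1]$, and $\dd_0$ is the diagonal. Let $\Sigma,\Sigma'\subset\pp\times X$ be the supports of $\zeta$ and $\zeta'$.

\smallskip
\emph{Step 2: a resolution.} There is a continuous map $f\colon\pp\times X\to\C^k$ with zero set $\Sigma$ such that:
\begin{enumerate}
\item[(a)] near $\Sigma$, its components are fibrewise holomorphic and generate the ideal $\ii$ of $\zeta$, in the sense of the appendix;
\item[(b)] over $\pp_0$, it is pulled back from $M\times X$ through the first factor;
\item[(c)] over $\pp_1$, it is also fibrewise holomorphic near $\Sigma'$.
\end{enumerate}
Locally on $\pp$, take generators $g_j$ of $\ii$ from Lemma \ref{koszul}. Take a cut-off function $\chi$ on $X$, supported where they generate, equal to $1$ near the points of $\zeta$ and to $0$ near the other points of $\zeta'$. The list $(\chi g_j,1-\chi)$ satisfies (a) and (c). Multiplying such lists by a partition of unity on $\pp$ and concatenating them gives a global list $f^\pp$. The same construction on $M$ gives $f^M$. Now put $f=(\rho(t)f^M,(1-\rho(t))f^\pp)$, where $\rho(0)=1$ and $\rho$ is supported in $[0,1/3)$.

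By Lemma \ref{koszul}, the kernel of $f\colon\C^k\to\C$ extends across $\Sigma$ as a vector bundle $\ff$ of rank $k-1$, with a map $\partial\colon\ff\to\C^k$. The spaces $H^0(\operatorname{coker}\partial^\vee)=H^0(\mathcal Ext^1(I_\zeta,\oo))$ form a bundle $G$ of rank $n$ on $\pp$. Put
\[
\alpha=k-[\ff^\vee],\qquad \epsilon=[G]+\alpha^{[\zeta']}\in K(\pp).
\]
By (b), the restriction of $\epsilon$ to $\pp_0$ has the form in the statement.

\smallskip
\emph{Step 3: a bundle with a section.} Over $\pp_1$, the cokernel of $\partial^\vee\colon H^0(\oo_{\zeta'})^k\to H^0(\ff^\vee|_{\zeta'})$ is $H^0(\operatorname{coker}\partial^\vee\otimes\oo_{\zeta'})$, which is a quotient of $G$. Locally on $\pp_1$, lift a frame of $G$ to holomorphic sections of $\ff^\vee$ near $\zeta$. Extend them by zero near the other points of $\zeta'$, and restrict them to $\zeta'$. A partition of unity then gives a map $G\to H^0(\ff^\vee|_{\zeta'})$ which lifts the quotient map. Therefore
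\[
\mathcal E=\ker\bigl(H^0(\oo_{\zeta'})^k\oplus G\longrightarrow H^0(\ff^\vee|_{\zeta'})\bigr)
\]
is the kernel of a surjection. It is a vector bundle of rank $2n$ and class $\epsilon|_{\pp_1}$. Since $f\partial=0$, it has the section $\sigma=(f|_{\zeta'},0)$. This section vanishes exactly when $I_\zeta\subset I_{\zeta'}$, that is, on $\dd_1$.

Near a point of $\dd_1$, apply Lemma \ref{chart} with the same coordinates for both subschemes. We get coordinates $(a,b)\in\Omega\times\Omega$ on $\pp_1$, where $\Omega\subset\C^{2n}$ is a ball in a Hilbert scheme and $\dd_1=\{a=b\}$. For fixed $(a,b)$, the map $c\mapsto f_{(a,b)}|_{\zeta_c}$ is holomorphic on $\Omega$ and vanishes at $a$. It depends continuously on $(a,b)$. Hence
\[
\sigma(a,b)=L(a,b)(b-a)
\]
with $L$ continuous. Up to sign, $L(a,a)$ is the injection $\operatorname{Hom}(I_\zeta,\oo_\zeta)\to H^0(\oo_\zeta)^k$ given by evaluation on $f$. Its image lies in $\mathcal E$ and has dimension $2n$. After composing with a projection onto $\mathcal E$, we may thus assume that $L$ is invertible.

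\smallskip
\emph{Step 4: conclusion.} Orient $\pp_1$ through its identification with $M\times M$. The Euler class of $\mathcal E$, localized by $\sigma$, is dual to a class $z\in MU_{4n}(\dd_1)$. By Step 3, $z$ generates the local homology of $\dd_1$ at each point. In $MU_{4n}(\pp)$, its image is
\[
c_{2n}(\epsilon)\cap[\pp_1]=c_{2n}(\epsilon)\cap[\pp_0].
\]
Move $z$ inside $\dd$ to $\dd_0=M$. It becomes $v\cap[M]$, where $v\in MU^0(M)$ restricts to $\pm1$ at each point and is therefore a unit. Since $\pp_0\to\pp$ is a homotopy equivalence, Poincar\'e duality gives the formula.
\end{proof}

\section{The cobordism class of $\xn$ over a space}
We prove Theorem \ref{universal} (i). Connectedness of $X$ is not used here.

\subsection{An almost-complex six-manifold}
Let $W\to Y$ be a complex bordism from $g\colon X\to Y$ to $g'\colon X'\to Y$. Attach the cylinders $X\times(-\infty,0]$ and $X'\times[1,\infty)$ to $W$, and multiply by $\R$. We obtain a six-manifold $N$ with a map to $Y$ and a proper smooth function $h\colon N\to\C$. The ends $\{\re h\le0\}$ and $\{\re h\ge1\}$ are products of $X$ and $X'$ with half-planes, on which $h$ is the second projection.

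The stable complex structure of $N$ is given on the ends by $TX\oplus\C$ and $TX'\oplus\C$. Relative to its ends, $N$ has homotopy dimension at most five. The pair $(SO/U,SO(6)/U(3))$ is $5$-connected, so the almost-complex structure of the ends extends to $N$. The sphere $S^5$ is $4$-connected, so the splitting extends to a splitting $TN=\xi\oplus\C$. Let $u\colon TN\to\C$ be the projection.

On $\{\re h\le-1\}$ and $\{\re h\ge2\}$, choose product metrics and product exponentials. Choose the centering of $N$ so that, for $\xb$ near $S^n(X\times\{-3\})$,
\[
r(\xb,y)=\bigl(r_X(\pr_X\xb,\pr_Xy),-3\bigr),
\]
where $r_X$ is the centering of $X$. Do the same near $S^n(X'\times\{4\})$.

\subsection{A homotopy of sections}
Define a holomorphic function on $U_\xb$ by
\[
h_\xb(y)=h(r)+u\bigl(\exp_r^{-1}y\bigr),\qquad r=r(\xb,y).
\]
For small $\varepsilon$, both $h_\xb(y)$ and $h(r)$ are within distance $1$ of $h(y)$ when $y\in\xb$. For $t\in[-3,4]$, consider the section
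\[
\sigma_t(\xb,\zeta)=(h_\xb-t)|_\zeta
\]
of $\oo^{[n]}$ over $N^{[n]}$. Its zeros are subschemes of level surfaces of $u\circ\exp_r^{-1}$, so they lie in $B=N^{[n]}_{\rm hor}$. The union of the zero loci over all $t$ is compact, because $h$ and $N^{[n]}\to S^nN$ are proper. Thus $\sigma_{-3}$ and $\sigma_4$ have the same compactly supported Euler class on $B$.

At a zero of $\sigma_{-3}$, all centres lie in $\{\re h\le-1\}$, where $h_\xb=h$. The zero locus is therefore the copy of $\xn$ over $X\times\{-3\}$. By the choice of centering, nearby subschemes are the graphs of small functions on subschemes belonging to $\xn$. So a neighbourhood of $\xn$ in $B$ is a neighbourhood of the zero section in the total space of $\oo^{[n]}\to\xn$, and $\sigma_{-3}$ is the tautological section.

On this neighbourhood we may use the transport $\Psi\times\id_\C$, where $\Psi$ is a transport for $X$. It acts complex linearly on the fibres of $\oo^{[n]}$. Hence the orientation of $B$ is the product of the orientation of $\xn$ and the complex orientation of $\oo^{[n]}$. The Euler class of $\sigma_{-3}$ is thus Poincar\'e dual to $[\xn]$. The same argument applies to $\sigma_4$, and we obtain
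\[
[\xn]=[X'^{[n]}]\quad\text{in }MU_{4n}(B).
\]
The manifold $B$ has the homotopy type of a CW complex. So both inclusions factor, up to homotopy, through a finite complex $S\to B$ in which this equality already holds. The map $S\to\kk(Y)$ of Lemma \ref{taut} restricts to $g^{[n]}$ and to $g'^{[n]}$, and the assertion follows.\qed

\section{The ring structure of $E^*(\xn)$}
\subsection{Split maps}
\begin{lemma}\label{split}
Let $M$ be a closed $MU$-oriented manifold of even dimension, and let $g\colon M\to B$ be a map to a CW complex.
\begin{enumerate}
\item[(i)] The map $g$ is split if and only if the unit $\Sigma^\infty M_+\to MU_\Lambda\wedge M_+$ extends over $B$.
\item[(ii)] If $\Delta_!(1)\in MU_\Lambda^*(M\times M)$ extends over $M\times B$, then $g$ is split.
\item[(iii)] If $g$ is split, then $\ker g^*=\{x:x\cap g_*[M]=0\}$ in every $\Lambda$-theory.
\end{enumerate}
\end{lemma}
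\begin{proof}
(i) The condition is necessary because $MU_\Lambda\wedge M_+$ is an $MU_\Lambda$-module. Conversely, an extension of the unit followed by the action of $MU_\Lambda$ on $E$ gives a right inverse of $g^*$. It also gives a left inverse of $g_*$.

(ii) If $\theta$ is an extension, any $x\in E^*(M)$ is the restriction of the class obtained by integrating $\theta\cdot\pr_1^*x$ over the first factor.

(iii) We have $x\cap g_*[M]=g_*(g^*x\cap[M])$. The map $g_*$ is injective by the proof of (i), and $\cap[M]$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal} \emph{(ii)}]
Let $M=\xn$, which has the homotopy type of a finite complex \cite{KS}. Take $\alpha$, $G$ and $v$ from Proposition \ref{diag}. The functor $K^*(M\times\,\cdot\,)\otimes\Lambda$ is a $\Lambda$-theory. So $k\alpha$ extends over $M\times Y$ for some positive integer $k$ invertible in $\Lambda$. By Lemma \ref{taut}, $k\alpha^{[\zeta']}$ extends over $M\times\kk(Y)$.

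By the Whitney formula, the Chern classes of $\alpha^{[\zeta']}$ are polynomials over $\Z[1/k]$ in those of $k\alpha^{[\zeta']}$. Hence
\[
\Delta_!(1)=\pr_1^*v^{-1}\cdot c_{2n}\bigl(\pr_1^*G+\alpha^{[\zeta']}\bigr)
\]
extends to $MU^*_\Lambda(M\times\kk(Y))$. We conclude by Lemma \ref{split}.
\end{proof}

\begin{remark}
The series $\sum_n g^{[n]}_*[\xn]\,z^n$ takes disjoint unions to Pontryagin products. After tensoring with $\Q$, its logarithm is thus additive in $g_*[X]$, so its coefficients are universal polynomials in $g_*[X]$.
\end{remark}

\subsection{Markings of fourfolds}
We now construct split maps from the data of Theorem \ref{main}. Write $\widetilde H_*(X,\Lambda)$ as a sum of cyclic modules $\Lambda/m_\nu$ in degrees $i_\nu$, where each $m_\nu$ is zero or a prime power. Put $P=\prod_\nu K(\Lambda/m_\nu,i_\nu)$. The reduced homology and bordism groups of $P$ are $\Lambda$-modules.

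A \emph{marking} is a map $j=(j_\nu)\colon X\to P$ whose components define a quasi-isomorphism
\[
\widetilde C_*(X,\Lambda)\longrightarrow\textstyle\bigoplus_\nu\Lambda/m_\nu[i_\nu].
\]
Markings exist by the universal coefficient theorem. The quasi-isomorphism factors through the chains of $P$. So a marking is surjective on ordinary cohomology and injective on ordinary homology, with coefficients in any $\Lambda$-module.

Let $\beta$ denote the Bockstein with values in $H^*(\,\cdot\,,\Lambda)$. Dualizing, $j$ is a marking if and only if the classes $j_\nu$ (for $m_\nu=0$) and $\beta j_\nu$ (for $m_\nu\neq0$) define an isomorphism $\bigoplus\Lambda/m_\nu\simeq\widetilde H^*(X,\Lambda)$. Hence an isomorphism of cohomology systems takes markings to markings.

\begin{proposition}\label{marking}
Let $\varphi$ be an isomorphism between the cohomology systems of $X$ and $X'$ which preserves the orientation and $c_1$. Let $j$ be a marking of $X$ and $j'=\varphi(j)$. If $\varphi$ preserves $\kappa$, or if $\wedge^2H_1(X,\Lambda)$ has no $2$-torsion, then $j_*[X]=j'_*[X']$ in $MU_4(P)$.
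\end{proposition}
\begin{proof}
Consider a factor of $P$ with fundamental class $x$. In degrees at most four, its reduced homology groups are cyclic. They are detected by $x$, by $x\beta x$ if $x$ has degree one, and by the square or Pontryagin square of $x$ if $x$ has degree two. By the K\"unneth formula, $H_i(P)$ for $i\le4$ is detected by products of these classes and their Bocksteins, with coefficients in the rings $\Lambda/m$. Therefore
\[
j_*[X]=j'_*[X']\ \text{ in }H_4(P),\qquad j_*(c_1\cap[X])=j'_*(c_1\cap[X'])\ \text{ in }H_2(P).
\]
The two fourfolds have the same Euler characteristic and signature, hence the same Chern numbers.

By the Atiyah--Hirzebruch spectral sequence, the difference of the bordism classes is $\theta(z)$ for some $z\in H_2(P)$. Here $\theta$ sends the class of a surface $C\to P$ to the reduced class of $C\times\P^1\to P$. The homomorphism $[f\colon V\to P]\mapsto f_*(c_1\cap[V])$ sends $\theta(z)$ to $2z$. So $2z=0$. Write
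\[
z=z_1+z_2\in H_2(P)=\wedge^2H_1(X,\Lambda)\oplus H_2(X,\Lambda).
\]

The class $z_2$ comes from $K(\Z/2,2)$, and we claim that $\theta$ vanishes for this space. Modulo $2$, the differential $d_3\colon H_5\to H_2$ is dual to the Milnor operation $Q_1=Sq^2Sq^1+Sq^3$. For the fundamental class $x$, we have $Sq^1Q_1x=(Sq^1x)^2\ne0$. So $Q_1x$ has no integral lift, and it is therefore nonzero on some integral cycle. Thus $d_3$ is onto, which proves the claim.

The difference is now $\theta(z_1)$. It comes from the retract $K(H_1(X,\Lambda),1)$ of $P$, where it is the difference of the classes $\kappa$. Under either hypothesis it vanishes.
\end{proof}

\begin{proposition}\label{surgery}
If $X$ and $X'$ have complex bordant markings, there is a complex bordism $W$ between them for which both inclusions are split.
\end{proposition}
\begin{proof}
Let $W\to P$ be a connected bordism between the markings. The image of $\pi_1(W)\to\pi_1(P)$ is a finitely generated abelian group, so the kernel is normally generated by finitely many loops. We kill them by surgery. The stable complex structure extends because $SO/U$ is simply connected. Both inclusions now induce isomorphisms on $H_1(\,\cdot\,,\Lambda)$. For every $\Lambda$-module $C$, Lefschetz duality gives
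\[
H^i(W,X;C)\simeq H_{5-i}(W,X';C)=0\qquad(i\ge4).
\]

Choose a base point in $X$. By Lemma \ref{split} (i), it suffices to extend the unit $\Sigma^\infty X\to MU_\Lambda\wedge X$ over $W$. Its composite with $MU_\Lambda\wedge X\to H\Lambda\wedge X$ extends, because the marking is surjective on ordinary cohomology and factors through $W$. The fibre $F$ of this last map is $2$-connected. So the obstructions to lifting the extension lie in the groups $H^{i+1}(W,X;\pi_iF)$ with $i\ge3$, which vanish. The case of $X'$ is symmetric.
\end{proof}

\subsection{Proof of the main theorem}
Assume Theorem \ref{main} (i). Propositions \ref{marking} and \ref{surgery} give split maps $X\to W\leftarrow X'$ with the same bordism class. By Theorem \ref{universal}, the maps $\xn\to\kk(W)\leftarrow X'^{[n]}$ are split and have the same bordism class. This remains true when $\kk(W)$ is replaced by a large enough finite subcomplex $B$.

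By Lemma \ref{split} (iii), $E^*(\xn)$ and $E^*(X'^{[n]})$ are then the same quotient of $E^*(B)$, for every $\Lambda$-theory $E$. Operations and integrals can be computed on lifts to $B$, so they correspond. This proves (ii).

Conversely, let $\Phi$ denote the isomorphisms of (ii) for $n=1$. They give an isomorphism of oriented cohomology systems. Let $j$ be a marking of $X$ and $j'=\Phi(j)$. Every $c\in E^*(P)$ defines an operation, so
\[
\Phi(j^*c)=j'^*c\qquad\text{and}\qquad\int_Xj^*c=\int_{X'}j'^*c.
\]
Apply this to the $\Lambda$-theory $\operatorname{Hom}(MU_*(\,\cdot\,)\otimes\Lambda,\Q/\Z)$. We find that $j$ and $j'$ are bordant, so $\kappa$ is preserved. Write $c_1(X)=j^*c$ with $c\in H^2(P,\Lambda)$. Then
\[
j'_*\bigl(\Phi(c_1(X))\cap[X']\bigr)=c\cap j_*[X]=j_*\bigl(c_1(X)\cap[X]\bigr)=j'_*\bigl(c_1(X')\cap[X']\bigr).
\]
Since $j'_*$ is injective, $c_1$ is preserved. This proves Theorem \ref{main}.\qed

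\smallskip
The first assertion of Corollary \ref{cor} follows from Proposition \ref{marking}. For the second one, note that a torsion-free ring $H^*(X,\Lambda)$ determines the whole cohomology system by reduction.\qed

\section{Two Hilbert squares with different cohomology rings}
We prove Theorem \ref{example}. Coefficients are integral unless otherwise stated.

\subsection{The two fourfolds}
Let $Q$ be obtained from $S^1\times\R\P^3$ by surgery on $S^1\times\{\mathrm{pt}\}$, and put $X_0=(S^1\times S^3)\#Q$. Let $X_1$ be the mapping torus of an orientation-preserving involution of $\R\P^3\#\R\P^3$ which exchanges the two summands. This involution preserves a spin structure. Both manifolds are thus spin, with $H_1=\Z\oplus\Z/2$ and $\chi=0$. Hence $H_2=\Z/2$ and the signature is zero. By \cite{DW} they are parallelizable, and we give them the almost-complex structures defined by parallelizations.

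On each of them choose the following classes:
\begin{itemize}
\item a generator $a$ of $H^1$, and a class $u\in H^3$ with $\int au=1$;
\item a class $b\in H^1(\Z/2)$ which is nonzero on the torsion of $H_1$;
\item a class $w\in H^2(\Z/2)$ which is nonzero on $H_2$.
\end{itemize}
Together with the point class, they form a marking. Put $\tau=\beta b$ and $t=\beta w$.

We have $ab=0$, and hence $a\tau=0$. This is clear for $X_0$. For $X_1$, let $b_1,b_2$ be the degree one classes of the two summands of the fibre. Then $b$ restricts to $b_2-b_1$, and the claim follows from the Wang sequence.

By Poincar\'e duality, $\int bt=\int\tau w=1$ modulo $2$. Adding $t$ to $u$ if necessary, we may assume that $bu=0$. As $w^2=0$, the Pontryagin square $\mathfrak P(w)$ is $0$ or $2$. Adding $\tau$ to $w$ if necessary, we may assume that it is $0$.

The group $H_4(P)$ is detected by the point class and by $au$, $\mathfrak P(w)$, $ab^3$, $abw$, $bu$ and $bt$. So the two markings have the same fundamental class in $H_4(P)$. As in Lemma \ref{split} (iii), the two cohomology systems are the same quotient of that of $P$. They are therefore isomorphic, compatibly with the orientations.

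\subsection{Classes on a Hilbert square}
Let $X$ be an almost-complex four-manifold, possibly open, with trivial complex tangent bundle. Put $M=X^{[2]}$. The non-reduced subschemes form $D=X\times\P^1$, and $S^2X$ is obtained from $M$ by collapsing $D$ to $X$. The class $\delta=c_1(\oo^{[2]})$ has degree $\pm1$ on $\P^1$. Moreover, $H_*(S^2X)$ injects into the homology of the infinite symmetric product $S^\infty X$ \cite{Do}. The Mayer--Vietoris sequence thus gives
\begin{gather}
H^*(M,\Q)\simeq S^2H^*(X,\Q)\oplus H^{*-2}(X,\Q),\label{betti}\\
\ker\bigl(H_i(M)\to H_i(S^\infty X)\bigr)=\text{image of }H_{i-2}(X)\times[\P^1].\label{kernel}
\end{gather}

Let $\widetilde M=M\times_{S^2X}X^2$. It is locally the blow-up of the diagonal of $X^2$, and $\pi\colon\widetilde M\to M$ is a double cover branched along $D$. For a class $x$ on $X$, write $x_{(1)},x_{(2)}$ for its two pull-backs to $\widetilde M$, and let $p(x)=\pi_!x_{(1)}$ be the transfer. This is the pull-back of the additive extension of $x$ to $S^\infty X$.

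The line bundle $\lambda=\ker(\oo_\zeta\to\oo_{x_1})$ on $\widetilde M$ has first Chern class $\pi^*\delta$. Its map to $\oo_{x_2}$ vanishes simply along the exceptional divisor. Hence, for compactly supported $z$,
\begin{equation}\label{transfer}
\pi^*p(x)=x_{(1)}+x_{(2)},\qquad p(x)|_D=2x,\qquad\int_Mz\,\delta\,p(x)=-\int_Dz\,x.
\end{equation}

For a flat line bundle $\ell$ on $X$, put $\gamma(\ell)=c_2(\ell^{[2]})$. The determinant of $\ell^{[2]}$ is the product of $\det\oo^{[2]}$ and the norm of $\ell$. Also $\pi^*\ell^{[2]}=\ell_{(1)}+\ell_{(2)}\lambda$. Therefore
\begin{equation}\label{chern}
c_1(\ell^{[2]})=\delta+p(c_1\ell),\qquad\pi^*\gamma(\ell)=(c_1\ell)_{(1)}\bigl((c_1\ell)_{(2)}+\pi^*\delta\bigr).
\end{equation}
In particular $\gamma(\ell)$ is torsion. It vanishes for trivial $\ell$, since $\oo^{[2]}$ has the section $1$.

Now let $X$ be $X_0$ or $X_1$. The class $A=p(a)$ generates $H^1(M)$. The class $a$ is dual to a rational homology sphere $L$, which is $S^3$ or $\R\P^3\#\R\P^3$ respectively. Let $U=L\times(-\frac12,\frac12)$ be a neighbourhood of $L$, with second coordinate $s$.

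Where $s(x_1)\ne s(x_2)$, the two points are ordered and $\oo^{[2]}$ is trivialized. So on $U^{[2]}$ the class $\delta$ lifts to a class supported on $\{s(x_1)=s(x_2)\}$. Multiply this lift by the pull-back of the generator of $H^1(\R,\R\setminus0)$ under $s(x_1)+s(x_2)$. We obtain a class
\[
e\in H^3_c(U^{[2]}),
\]
which we also regard as a class on $M$. It satisfies $e|_D=\pm a\delta$. Since $A$ vanishes on $U^{[2]}$, we have $Ae=0$.

Let $[L]\in H_3(U^{[2]})$ be the class of $L\times\{x_0\}$, with $x_0\in U\setminus L$. By \eqref{transfer}, its image in $M$ is dual to $\pm A\,p(\mathrm{pt})$.

\subsection{The distinguishing property}
Consider the following property of the graded ring $H^*(M)$:
\begin{equation}\tag{$*$}
H^2(M)\cdot\ker\bigl(A\colon H^3(M)\to H^4(M)\bigr)\subset A\cdot H^4(M).
\end{equation}
Theorem \ref{example} follows from the next two lemmas.

\begin{lemma}
Property $(*)$ holds for $X_0$.
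\end{lemma}
\begin{proof}
By the Dold--Thom theorem, the marking identifies $S^\infty X$ with $P$. By \eqref{kernel}, the torsion of $H_2(M)$ injects into $H_2(P)=(\Z/2)^2$, so it is detected by $p(w)$ and $Ap(b)$. Their Bocksteins $p(t)$ and $Ap(\tau)$ therefore generate the torsion of $H^3(M)$. We have $Ap(t)\ne0$, because its pull-back to $\widetilde M$ pairs nontrivially with $u_{(1)}b_{(2)}$ modulo $2$.

By \eqref{betti}, $H^3(M)$ has rank two. The class $Ap(u)$ is not torsion, and $e$ is primitive modulo torsion because $e|_D=\pm a\delta$. Hence the kernel in $(*)$ is generated by $e$ and $Ap(\tau)$.

For $x\in H^2(M)$, the class $xe$ is dual to a class coming from $H_3(U^{[2]})$. Since $U\simeq S^3$, formula \eqref{kernel} shows that this group is generated by $[L]$. So $xe$ is a multiple of $A\,p(\mathrm{pt})$.
\end{proof}

\begin{lemma}
For $X_1$, the class $\delta e$ does not lie in $A\cdot H^4(M)$.
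\end{lemma}
\begin{proof}
Let $Z\in H_3(U^{[2]})$ be dual to $\delta e$. This group has rank one by \eqref{betti}. By \eqref{transfer}, $p(u)$ takes the value $\pm1$ on both $Z$ and $[L]$. So $Z_0=Z\pm[L]$ is torsion for a suitable sign.

Let $\ell$ be the flat line bundle defined by $b$. Write $\langle\ ,\ \rangle$ for the natural $\Q/\Z$-valued pairing between the torsion subgroups of $H^4$ and $H_3$. We claim that
\begin{equation}\label{half}
\langle\gamma(\ell),Z_0\rangle=\tfrac12.
\end{equation}
By naturality we may compute in the Hilbert square of the infinite cyclic cover $L\times\R\supset U$, with the lifted centering. There $\ell=\ell_1\ell_2$, where $\ell_i$ is defined by $b_i$. Put $\tau_i=\beta b_i$. The deck transformation exchanges $\gamma(\ell_1)$ and $\gamma(\ell_2)$. It fixes $[L]$. It also fixes $e$, which is unchanged when a constant is added to $s$. Hence
\[
\langle\gamma(\ell_1),Z_0\rangle=\langle\gamma(\ell_2),Z_0\rangle.
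\]
Since $L$ has dimension three, $\ell_i\ell_j+1=\ell_i+\ell_j$ in $K(L)$. Taking second Chern classes of the tautological classes and using \eqref{chern}, we get
\[
\gamma(\ell)=\gamma(\ell_1)+\gamma(\ell_2)+p(\tau_1)p(\tau_2),\qquad 0=2\gamma(\ell_1)+p(\tau_1)^2.
\]
It follows that
\[
\langle\gamma(\ell),Z_0\rangle=\langle p(\tau_1)p(\tau),Z_0\rangle=\tfrac12\int_{Z_0}p(b_1)p(\tau),
\]
where the integral is taken modulo $2$. The integral over $Z$ vanishes by \eqref{transfer}, because $p(b_1)|_D=2b_1=0$. The integral over $[L]$ is $\int_Lb_1(b_1^2+b_2^2)=1$. This proves \eqref{half}.

Suppose now that $\delta e\in A\cdot H^4(M)$. Then $Z_0$ is dual in $M$ to a torsion class $Ay$. By \eqref{betti}, $H^4(M,\Q)$ has the basis $p(\mathrm{pt}),Ap(u)$, and the kernel of $A$ on it is spanned by $Ap(u)$. This last class is primitive modulo torsion, since its pull-back to $\widetilde M$ pairs to $1$ with $\mathrm{pt}_{(2)}$. Subtracting a multiple of it, we may assume that $y$ is torsion.

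On the other hand, \eqref{chern} and $a\tau=0$ give
\[
A\gamma(\ell)=\pi_!\bigl(a_{(1)}\pi^*\gamma(\ell)\bigr)=0.
\]
In terms of the linking form of $M$, we obtain
\[
\langle\gamma(\ell),Z_0\rangle=\pm\operatorname{lk}(\gamma(\ell),Ay)=\pm\operatorname{lk}(A\gamma(\ell),y)=0,
\]
which contradicts \eqref{half}.
\end{proof}

\section{Appendix}
We establish the facts on ideals with continuous parameters used in Section \ref{sdiag}. They are local near the support, so we work in $\C^2$. Let $(\zeta_s)_{s\in S}$ be a continuous family of subschemes of length $m$, with $S$ locally compact. Let $\oo^c$ be the sheaf of continuous functions on $S\times\C^2$ which are holomorphic on the fibres. Let $\ii\subset\oo^c$ be the ideal of functions whose restriction to each fibre lies in $I_{\zeta_s}$.

\begin{lemma}\label{koszul}
The ideal $\ii$ is locally finitely generated. Let $f\colon(\oo^c)^k\to\ii$ be a surjection defined near the support, with kernel $\partial\colon\ff\to(\oo^c)^k$. Then:
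\begin{enumerate}
\item[(i)] $\ff$ is locally free of rank $k-1$;
\item[(ii)] the complex $\ff\to(\oo^c)^k\to\oo^c$ remains a resolution of the structure sheaf of the family after any continuous base change, in particular on each fibre;
\item[(iii)] the direct image of $\operatorname{coker}\partial^\vee$ on $S$ is the sheaf of sections of a vector bundle of rank $m$, compatibly with base change.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the bundle with fibres $H^0(\oo_{\zeta_s})$. Let $B_1,B_2$ be the commuting endomorphisms of $V$ given by the coordinates. Consider the Koszul complex of $(z_1-B_1,z_2-B_2)$ on $V\otimes\oo^c$. Near a point $(s_0,q)$, the part of $V$ supported away from $q$ contributes an exact complex. So we may assume that $\zeta_{s_0}$ is supported at $q$.

Every germ $g$ of $V\otimes\oo^c$ is uniquely of the form $(z_1-B_1)g_1+g_0$ with $g_0$ independent of $z_1$. Explicitly,
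\[
g_0=\frac1{2\pi i}\oint(\mu-B_1)^{-1}g(\mu,z_2)\,d\mu,\qquad
g_1=\frac1{2\pi i}\oint\frac{(\mu-B_1)^{-1}g(\mu,z_2)}{\mu-z_1}\,d\mu,
\]
and these formulae are continuous in $s$. Dividing next by $z_2-B_2$, we see that the Koszul complex is exact except in degree zero. There its homology is the module of germs of continuous sections of $V$. The map $\varphi\mapsto\varphi(B_1,B_2)1$ identifies this module with $\oo^c/\ii$.

We thus have a locally free resolution of $\oo^c/\ii$ of length two, whose formation commutes with base change. Maps from finite free modules lift locally along surjections, so Schanuel's lemma applies locally. It shows that $\ii$ is locally finitely generated, and that $\ff$ is locally a direct summand of a finite free module. As the stalks of $\oo^c$ are local rings, $\ff$ is locally free. Its rank is computed away from the support. This proves (i).

The two resolutions are locally homotopy equivalent, which gives (ii). Their duals are locally homotopy equivalent as well. The dual of the Koszul complex is the Koszul complex of the transposes of $B_1$ and $B_2$. So the same division argument identifies the direct image of $\operatorname{coker}\partial^\vee$ locally with the sheaf of sections of $V^\vee$. This gives (iii).
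\end{proof}

\end{document}
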